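\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ha}{\widehat}

\title[Fifth order dispersive equations: a short proof]{A short proof of local well-posedness and\\ parabolic smoothing for fifth order\\ dispersive equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
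\keywords{Fifth order KdV, well-posedness, parabolic smoothing, energy method}
\subjclass[2020]{35Q53, 35G25, 35A01, 35A02, 35B45, 35B65}

\begin{document}

\begin{abstract}
Tsugawa classified the fifth order dispersive equations on the torus whose nonlinearity is a polynomial in $u,\p_xu,\p_x^2u,\p_x^3u$. If a certain mean value vanishes identically, the Cauchy problem is locally well-posed in both time directions. Where it does not vanish, solutions become smooth in one direction and nonsmooth data admit no solution in the other. We deduce these theorems from a single linear estimate in $H^1$, which is proved by integration by parts. The proof needs no multilinear Fourier analysis, and it covers data in $H^s$ for all real $s\ge8$ instead of integers $s\ge13$. We also prove the extension to every higher odd order.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
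\begin{align}
&(\p_t+L)u=N(\p_x^3u,\p_x^2u,\p_xu,u),\qquad L:=\ga_0\p_x^5+\ga_1\p_x^3+\ga_2\p_x,\label{e1}\\
&u(0,\cdot)=\vp\label{e2}
\end{align}
on $\T=\R/2\pi\Z$. Functions and coefficients are real, $\ga_0\ne0$, and $N(\om_3,\om_2,\om_1,\om_0)$ is a polynomial without constant term. Tsugawa \cite{Tsu} discovered that the nature of this problem is decided by the following functional.

\begin{defn}
Let
\[
P_N(v):=\frac1{2\pi}\int_\T\frac{\p N}{\p\om_2}(\p_x^3v,\p_x^2v,\p_xv,v)\,dx.
\]
As in \cite{Tsu}, $N$ is of \emph{non-parabolic resonance type}, written $P_N\equiv0$, if $P_N$ vanishes on $C^\infty(\T)$, and of \emph{parabolic resonance type} if it does not.
\end{defn}

Thus $c_1\p_xu\,\p_x^2u+c_2u\,\p_x^3u$ is of the first type and $u^2\p_x^2u$ is of the second. Our purpose is to give a short proof of the three main theorems of \cite{Tsu}, which we obtain in the following form.

\begin{thm}[non-parabolic resonance type]\label{thm1}
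Suppose that $P_N\equiv0$, and let $s\ge8$ be real.\\
(existence) For each $R\ge0$ there is $T=T(R)>0$ such that \eqref{e1}--\eqref{e2} has a solution $u\in C([-T,T];H^s)$ whenever $\vp\in H^s$ and $\|\vp\|_{H^8}\le R$.\\
(uniqueness) For any $T>0$, the problem has at most one solution in $L^\infty([-T,T];H^7)$.\\
(continuous dependence) Let $\vp,u,T$ be as in the existence statement, and let $\vp^\nu\to\vp$ in $H^s$. For large $\nu$ the solution $u^\nu$ with data $\vp^\nu$ exists on $[-T,T]$, and $u^\nu\to u$ in $C([-T,T];H^s)$.
\end{thm}

\begin{thm}[parabolic resonance type]\label{thm2}
Suppose that $P_N\not\equiv0$, and let $s\ge8$ be real.\\
(existence) For each $R\ge0$ and $p>0$ there is $T=T(R,p)>0$ with the following property. If $\vp\in H^s$, $\|\vp\|_{H^8}\le R$ and $P_N(\vp)\ge p$, then \eqref{e1}--\eqref{e2} has a solution
\[
u\in C([0,T];H^s)\cap C^\infty((0,T]\times\T),\qquad P_N(u(t))\ge P_N(\vp)/2\ \text{ on }[0,T].
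\]
(uniqueness) For any $T>0$, two solutions $u_1,u_2\in L^\infty([0,T];H^7)$ of the problem coincide if $P_N(u_1(t))\ge0$ on $[0,T]$.\\
(continuous dependence) Let $\vp,u,T$ be as in the existence statement, and let $\vp^\nu\to\vp$ in $H^s$. For large $\nu$ the solution $u^\nu$ with data $\vp^\nu$ exists on $[0,T]$, and $u^\nu\to u$ in $C([0,T];H^s)$.

The same statements hold with $-P_N$, $[-T,0]$ and $[-T,0)$ in place of $P_N$, $[0,T]$ and $(0,T]$.
\end{thm}

\begin{thm}[nonexistence]\label{thm3}
If $\vp\notin C^\infty(\T)$ and $P_N(\vp)<0$, then \eqref{e1}--\eqref{e2} has no solution in $L^\infty([0,T];H^8)$ for any $T>0$. The same holds on $[-T,0]$ if instead $P_N(\vp)>0$.
\end{thm}

\begin{rem}
In \cite{Tsu}, $s\ge13$ is an integer, the existence time depends on $\|\vp\|_{H^{12}}$ and $P_N(\vp)$, uniqueness holds in $L^\infty_tH^{12}$, and nonexistence holds in $C_tH^{13}$. Those statements follow by taking $R=\|\vp\|_{H^{12}}$ and $p=|P_N(\vp)|$. We do not claim that the indices $7$ and $8$ are optimal.
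\end{rem}

On the real line, Kenig, Ponce and Vega \cite{KPV} used local smoothing to solve equations of this kind in weighted spaces. Kwon \cite{Kwon} treated the fifth order KdV equation in $H^s(\R)$ by adding a correction term to the energy.

On the torus there is no local smoothing. See Kwak \cite{Kwak} for the fifth order KdV equation and \cite{Tsu2} for an informal account of higher order problems. The only proof we know for general $N$ is that of \cite{Tsu}. It attaches a multilinear Fourier correction to each monomial of $N$ by a normal form reduction. This calls for frequency cutoffs, bounds for resonance functions of arbitrarily many variables, and a symmetrization argument to recover the last derivative. These estimates are carried out in $H^s$ for the difference of two solutions with different viscosities, so that the Bona--Smith argument \cite{BS} can be applied.

We work instead with the linear equation $(\p_t+L)z=\sum_{j=0}^3a_j\p_x^jz+f$ and the quadratic form
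\begin{equation}\label{energy}
E=\int(z_x^2+gz^2),\qquad 5\ga_0g_x=h-\bar h,\qquad h:=2a_2-\p_xa_3,
\end{equation}
where $\bar h$ is the mean of $h$. Differentiating the first term of $E$ in time produces $-\int hz_{xx}^2$, and the second produces $\int(h-\bar h)z_{xx}^2$. Only the mean survives, and this is where $P_N$ comes from. Since $g$ is determined only up to a constant, we can take $g\ge1$, which makes $E$ coercive. The resulting estimate is used twice. With $z=\p_x^{n-1}u$ it bounds a solution in $H^n$, and with $z=v-u$ it bounds a difference in $H^1$. No other energy estimate for differences is needed, because these two bounds already control the high frequency tail of a solution in $H^s$.

Several ingredients are borrowed. The weighted identity behind \eqref{energy} is the fifth order form of Kato's identity \cite{Kato}, and its use as an energy correction goes back to \cite{Kwon}. The removal of the oscillating part of a coefficient by a periodic primitive appears in Ambrose and Wright \cite{AW} and Roy \cite{Roy} for third order equations, and in Kondo and Okamoto \cite{KO} for Schr\"odinger equations. According to \cite{KO}, Tsugawa has treated the latter through linear equations with variable coefficients. The corrections closest to \eqref{energy} that we know are those of Kato, Kondo and Okamoto \cite{KKO} for fractional Schr\"odinger equations and of Onodera \cite{Ono} for fourth order systems. The tail bound \eqref{tail} is a case of the nonlinear interpolation principle of Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}, which rests on Tao's frequency envelopes; we prove it directly. The parabolic regularization, the iteration giving smoothness, and the deduction of Theorem \ref{thm3} from Theorem \ref{thm2} follow \cite{Tsu}. Our contribution is the reduction of all three theorems to the elementary Lemma \ref{linear}. No result of the papers above is assumed.

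We also prove the following extension, for which \cite{Tsu} gives an outline.

\begin{cor}\label{higher}
Let $L=\ga_0\p_x^d+\ga_1\p_x^{d-2}+\dots+\ga_{(d-1)/2}\p_x$, where $d\ge7$ is odd and $\ga_0\ne0$. Then Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} remain true with the Sobolev indices $7$ and $8$ replaced by $11$ and $12$.
\end{cor}

Section 2 contains two calculus lemmas and solves the regularized equation
\begin{equation}\label{reg}
(\p_t+L+\e\p_x^4)u=N(\p_x^3u,\p_x^2u,\p_xu,u),\qquad 0\le\e\le1,
\end{equation}
for $\e>0$. Section 3 gives the energy estimates. In Section 4 we prove the theorems and then the corollary.

\section{Notation, preliminaries and the regularized equation}
We write $\bar v=\int v:=\frac1{2\pi}\int_\T v\,dx$, $\ha v(k):=\int ve^{-ikx}$, $\LR k:=(1+k^2)^{1/2}$ and $\|v\|_{H^r}:=\|\LR k^r\ha v\|_{\ell^2}$. The projection onto the frequencies $\LR k\le\la$ is denoted by $\Pi_\la$. Constants may always depend on $L$ and $N$.

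We use three standard facts. The space $H^m$ is an algebra embedded in $L^\infty$ for $m\ge1$. We have $\|vw\|_{H^r}\le C\|v\|_{H^m}\|w\|_{H^r}$ for integers $m\ge1$ and $|r|\le m$. Finally, $\|v\|_{H^{(1-\theta)a+\theta b}}\le\|v\|_{H^a}^{1-\theta}\|v\|_{H^b}^\theta$ for $0\le\theta\le1$, which we refer to as interpolation.

For a polynomial $Q(\om_3,\dots,\om_0)$, let $Q[v]:=Q(\p_x^3v,\dots,v)$ and $Q_j:=\p Q/\p\om_j$. Thus $P_N(v)=\int N_2[v]$. We have
\begin{equation}\label{mvt}
Q[v]-Q[u]=\sum_{j=0}^3\Big(\int_0^1Q_j[u+\theta(v-u)]\,d\theta\Big)\p_x^j(v-u).
\end{equation}
If $\|u\|_{H^7},\|v\|_{H^7}\le M$, the coefficients here are bounded in $H^4$. Hence
\begin{align}
\|Q[v]-Q[u]\|_{H^r}&\le C(Q,M)\|v-u\|_{H^{r+3}}\qquad(r\in\Z,\ |r|\le4),\label{lip}\\
|P_N(v)-P_N(u)|&\le C(M)\|v-u\|_{H^3}.\label{Plip}
\end{align}
In particular, $P_N\equiv0$ implies that $P_N$ vanishes on $H^7$.

Solutions are understood in the sense of distributions. If a solution of \eqref{reg} is bounded by $M$ in $L^\infty_tH^7$, then the equation gives, after a change on a null set of times,
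\begin{equation}\label{time}
\|u(t)-u(t')\|_{H^2}\le C(M)|t-t'|.
\end{equation}
We always use this representative. For it, bounds in $L^\infty_tH^r$ hold at every time, and $P_N(u(t))$ is continuous by \eqref{Plip} and interpolation.

\begin{lem}\label{parts}
For $z\in H^5$ we have
\begin{align*}
\Big|\int qz\,\p_x^jz\Big|&\le C\|q\|_{H^{j+1}}\|z\|_{H^1}^2\qquad(0\le j\le3),\\
\Big|2\int qz\,\p_x^5z+5\int q_xz_{xx}^2\Big|&\le C\|q\|_{H^4}\|z\|_{H^1}^2.
\end{align*}
\end{lem}
\begin{proof}
The cases $j=0,1$ are immediate, and $\int qzz_{xx}=-\int(qz)_xz_x$. For the others, multiply the identities
\[
2z\p_x^3z=\p_x^3(z^2)-3\p_x(z_x^2),\qquad
2z\p_x^5z=\p_x^5(z^2)-5\p_x^3(z_x^2)+5\p_x(z_{xx}^2)
\]
by $q$ and integrate. This gives
\begin{align*}
2\int qz\,\p_x^3z&=-\int(\p_x^3q)z^2+3\int q_xz_x^2,\\
2\int qz\,\p_x^5z+5\int q_xz_{xx}^2&=2\int(\p_x^4q)zz_x+5\int(\p_x^3q)z_x^2,
\end{align*}
and it remains to use $H^1\subset L^\infty$.
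\end{proof}

\begin{lem}\label{leibniz}
Let $n\ge8$ be an integer, let $u\in C^\infty(\T)$ satisfy $\|u\|_{H^7}\le M$, and put $z=\p_x^{n-1}u$. Then
\begin{equation}\label{expand}
\p_x^{n-1}N[u]=\sum_{j=1}^3a_j\p_x^jz+f,
\end{equation}
where $a_3=N_3[u]$, $a_2=N_2[u]+(n-1)\p_xN_3[u]$, and
\[
\|a_j\|_{H^{j+1}}\le C(n,M),\qquad\|f\|_{H^1}\le C(n,M)\|u\|_{H^n}.
\]
\end{lem}
\begin{proof}
Give the monomial $\prod_{i=1}^r\p_x^{m_i}u$, where $r\ge1$ and $m_1\ge\dots\ge m_r$, the weight $\sum_i(m_i-3)_+$. A differentiation raises the weight by at most one, so $\p_x^{n-1}N[u]$ is a linear combination of monomials of weight at most $n-1$. If $m_1=n-1+j$ with $j\ge1$, then $j\le3$ and all other factors have order at most $6-j$. Collecting these monomials gives \eqref{expand}, where $a_j$ is a polynomial in $u,\dots,\p_x^{6-j}u$ and $f$ involves only derivatives of order at most $n-1$. The bound for $a_j$ follows because $H^{j+1}$ is an algebra.

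To identify $a_3$ and $a_2$, replace $u$ by $u+\theta w$ in \eqref{expand} and differentiate at $\theta=0$. The left side becomes $\p_x^{n-1}\sum_iN_i[u]\p_x^iw$. On the right side, the coefficient of $\p_x^{n-1+j}w$ is $a_j$ for $j\ge1$. The Leibniz rule now gives the stated formulas.

Both $f$ and $f_x$ consist of monomials with $m_1\le n$ and weight at most $n$. Place the first factor of such a monomial in $L^2$ and the others in $L^\infty$. Its $L^2$ norm is then at most $C\prod_i\|u\|_{H^{7+e_i}}$, where $e_1=(m_1-7)_+$ and $e_i=(m_i-6)_+$ for $i\ge2$. We claim that $\sum_ie_i\le n-7$. If $r=1$ or $m_2\le6$, this follows from $m_1\le n$. Otherwise $m_1,m_2\ge7$, and $\sum_ie_i$ is smaller than the weight by at least $4+3$. Interpolating each factor between $H^7$ and $H^n$ therefore bounds the product by $\|u\|_{H^7}^{r-1}\|u\|_{H^n}$.
\end{proof}

\begin{prop}[regularized equation]\label{visc}
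For $\e\in(0,1]$ and $\psi\in C^\infty(\T)$, equation \eqref{reg} has a smooth solution with $u(0)=\psi$ on an interval $[0,T_\e)$, where either $T_\e=\infty$ or $\|u(t)\|_{H^7}$ is unbounded on $[0,T_\e)$.
\end{prop}
\begin{proof}
The multiplier $U(t)=e^{-t(L+\e\p_x^4)}$ has modulus $e^{-\e tk^4}$. For $0\le\beta<4$ it thus maps $H^r$ to $H^{r+\beta}$ with norm at most $C_\e(1+t^{-\beta/4})$, which is locally integrable in $t$. Take $\beta=3$ and use \eqref{lip} with $r=4$. The contraction principle then solves
\[
u(t)=U(t)\psi+\int_0^tU(t-t')N[u(t')]\,dt'
\]
in $C_tH^7$, for a time depending only on $\e$ and a bound for $\|\psi\|_{H^7}$. Continuation gives $T_\e$. With $\beta=7/2$, the same formula shows that $u\in C([0,T_\e);H^r)$ implies $u\in C([0,T_\e);H^{r+1/2})$ for $r\ge7$. Hence $u$ is smooth in $x$, and by the equation also in $t$.
\end{proof}

\section{Energy estimates}
The proofs of the theorems rest on the following two bounds.

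\begin{prop}[energy estimates]\label{main}
Let $0<T\le1$.

(i) Let $u$ be a smooth solution of \eqref{reg} such that $\|u(t)\|_{H^7}\le M$ and $P_N(u(t))\ge0$ on $[0,T]$. For every integer $n\ge8$, uniformly in $\e$,
\begin{equation}\label{tame}
\sup_{[0,T]}\|u\|_{H^n}^2+\int_0^TP_N(u)\|\p_x^{n+1}u\|_{L^2}^2\,dt\le C(n,M)\|u(0)\|_{H^n}^2.
\end{equation}

(ii) Let $u,v$ be solutions of \eqref{e1} such that $\|u(t)\|_{H^7},\|v(t)\|_{H^7}\le M$ and $P_N(u(t))\ge0$ on $[0,T]$. Then
\begin{equation}\label{diff}
\sup_{[0,T]}\|v-u\|_{H^1}\le C(M)\|v(0)-u(0)\|_{H^1}.
\end{equation}
\end{prop}

Both come from one linear estimate, in which no sign condition is imposed.

\begin{lem}\label{linear}
Let $0<T\le1$ and $\e\in[0,1]$. Suppose that $z\in L^\infty([0,T];H^6)$ and $f\in L^\infty([0,T];H^1)$ satisfy
\[
(\p_t+L+\e\p_x^4)z=Az+f,\qquad A=\sum_{j=0}^3a_j(t,x)\p_x^j,
\]
where $\|a_j(t)\|_{H^{j+1}}\le K$. Suppose also that $h:=2a_2-\p_xa_3$ satisfies
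\begin{equation}\label{hlip}
\|h(t)-h(t')\|_{H^{-2}}\le K|t-t'|.
\end{equation}
Then, for $t\in[0,T]$ and with $C=C(K)$,
\begin{equation}\label{linest}
\begin{split}
&\|z(t)\|_{H^1}^2+2\int_0^t\bar a_2\|z_{xx}\|_{L^2}^2\,dt'\\
&\qquad\le C\|z(0)\|_{H^1}^2+C\int_0^t\big(\|z\|_{H^1}^2+\|f\|_{H^1}^2\big)\,dt'.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
Let $g$ be the periodic solution of $5\ga_0g_x=h-\bar h$ whose mean is a constant $\kappa$. Since $h$ is bounded in $H^3$, we can fix $\kappa=\kappa(K)$ so that $g\ge1$. We then have $\|g\|_{H^4}\le C$, and $\|g_t\|_{H^{-1}}\le C$ by \eqref{hlip}. The form $E=\int(z_x^2+gz^2)$ satisfies
\begin{equation}\label{equiv}
\|z\|_{H^1}^2\le E\le C\|z\|_{H^1}^2.
\end{equation}
By the equation, $z$ is Lipschitz in time with values in $H^1$, and hence so is $z^2$. Thus $E$ is Lipschitz and the product rule applies for almost every $t$, with $\int g_tz^2$ read as the pairing of $H^{-1}$ and $H^1$.

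Write $X\simeq Y$ if $|X-Y|\le C(\|z\|_{H^1}^2+\|f\|_{H^1}^2)$. Integration by parts gives
\[
2\int z_x(Az+f)_x=-\int hz_{xx}^2+\int(\p_xa_1)z_x^2+2\int z_x(a_0z+f)_x.
\]
Since $L$ is skew-adjoint, it follows that
\begin{equation}\label{first}
\frac d{dt}\int z_x^2\simeq-\int hz_{xx}^2-2\e\int z_{xxx}^2.
\end{equation}
Next, $\int g_tz^2\simeq0$ and $\int gzf\simeq0$. Lemma \ref{parts} with $q=ga_j$ gives $\int gzAz\simeq0$, and with $q=g$ it gives $-2\int gzLz\simeq5\ga_0\int g_xz_{xx}^2$. Therefore
\begin{equation}\label{second}
\frac d{dt}\int gz^2\simeq\int(h-\bar h)z_{xx}^2+2\e\int(gz)_xz_{xxx}.
\end{equation}
Add \eqref{first} and \eqref{second}. The two terms containing $\e$ have sum at most $\frac12\|(gz)_x\|_{L^2}^2\le C\|z\|_{H^1}^2$. As $\bar h=2\bar a_2$, we obtain
\begin{equation}\label{dE}
E'+2\bar a_2\|z_{xx}\|_{L^2}^2\le C\big(\|z\|_{H^1}^2+\|f\|_{H^1}^2\big).
\end{equation}
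Integrate this and use \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
(i) Take $z=\p_x^{n-1}u$, with $a_0=0$ and with $a_1,a_2,a_3,f$ from Lemma \ref{leibniz}. Then
\[
\bar a_2=P_N(u),\qquad h=2N_2[u]+(2n-3)\p_xN_3[u].
\]
Condition \eqref{hlip} follows from \eqref{time} and \eqref{lip} with $r=-1$. So \eqref{linest} holds, with $\|f\|_{H^1}\le C\|u\|_{H^n}$. Add to it the time integral of
\[
\frac d{dt}\|u\|_{L^2}^2\le2\|u\|_{L^2}\|N[u]\|_{L^2}\le C\|u\|_{H^3}^2.
\]
Since $\|u\|_{L^2}^2+\|z\|_{H^1}^2$ is comparable to $\|u\|_{H^n}^2$ and $P_N(u)\ge0$, Gronwall's inequality gives \eqref{tame}.

(ii) Take $z=v-u$. By \eqref{mvt} it solves the equation of Lemma \ref{linear} with $\e=0$, $f=0$ and $a_j=\int_0^1N_j[u+\theta z]\,d\theta$. These coefficients are bounded in $H^4$, and \eqref{hlip} holds as in (i). By \eqref{Plip},
\[
\bar a_2=\int_0^1P_N(u+\theta z)\,d\theta\ge P_N(u)-C\|z\|_{H^3}\ge-C\|z\|_{H^3}.
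\]
Interpolation between $H^1$ and $H^5$ now yields
\[
-\bar a_2\|z_{xx}\|_{L^2}^2\le C\|z\|_{H^3}\|z\|_{H^2}^2\le C\|z\|_{H^5}\|z\|_{H^1}^2\le C\|z\|_{H^1}^2.
\]
Hence \eqref{linest} and Gronwall's inequality give \eqref{diff}.
\end{proof}

\section{Proofs of the main theorems}
Reversing time replaces $(L,N,P_N)$ by $(-L,-N,-P_N)$, so it is enough to treat positive times. We prove Theorems \ref{thm1} and \ref{thm2} together.

\begin{proof}[Proof of uniqueness]
Apply \eqref{diff} with $u=u_1$ and $v=u_2$ on consecutive intervals of length at most one.
\end{proof}

Now fix $\vp\in H^s$ with $\|\vp\|_{H^8}\le R$, and assume that $P_N\equiv0$ or that $P_N(\vp)\ge p>0$. There is $\de\in(0,1]$ such that
\begin{equation}\label{near}
\|v-\vp\|_{H^7}\le2\de\quad\Longrightarrow\quad\|v\|_{H^7}\le R+2,\quad P_N(v)\ge P_N(\vp)/2\ge0.
\end{equation}
Indeed, $\de=1$ works in the first case, and \eqref{Plip} provides $\de=\de(R,p)$ in the second. Let $\B:=\{\psi\in H^8:\|\psi-\vp\|_{H^8}<\de\}$.

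\begin{prop}[a priori estimate]\label{apriori}
There is $T=T(R,\de)\in(0,1]$ such that, for all $\e\in(0,1]$ and all smooth $\psi\in\B$, the solution in Proposition \ref{visc} exists on $[0,T]$ and satisfies $\|u(t)-\vp\|_{H^7}<2\de$ there.
\end{prop}
\begin{proof}
Suppose that $\|u(t)-\vp\|_{H^7}$ first reaches $2\de$ at a time $t_*\le1$. By \eqref{near}, both \eqref{time} and \eqref{tame} with $n=8$ apply on $[0,t_*]$. Hence
\[
\de<\|u(t_*)-\psi\|_{H^7}\le\|u(t_*)-\psi\|_{H^2}^{1/6}\|u(t_*)-\psi\|_{H^8}^{5/6}\le C(R)\,t_*^{1/6}.
\]
Thus $t_*>T:=\min\{1,(\de/C(R))^6\}$. The asserted bound therefore holds on $[0,T]\cap[0,T_\e)$, which forces $T_\e>T$.
\end{proof}

\begin{proof}[Proof of existence]
The parameters $\la$ and $\mu$ below range over powers of $2$.

\emph{Step 1: construction.} Let $\psi\in\B$. For large $\la$ we have $\Pi_\la\psi\in\B$. Let $u_\la$ be the solution of \eqref{reg} on $[0,T]$ with $\e=1/\la$ and data $\Pi_\la\psi$. By Proposition \ref{apriori}, \eqref{tame} and \eqref{time}, these solutions are uniformly bounded in $H^8$ and uniformly Lipschitz in $H^2$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^7)$. Its limit $S\psi$ solves \eqref{e1} with data $\psi$ and stays within $2\de$ of $\vp$ in $H^7$. In particular $P_N(S\psi(t))\ge P_N(\vp)/2$, so the limit is unique. Passing to the limit in \eqref{tame} by Fatou's lemma, and applying \eqref{diff}, we get
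\begin{equation}\label{two}
\begin{aligned}
\sup_{[0,T]}\|S\psi\|_{H^n}&\le C_n\|\psi\|_{H^n}&&(\psi\in\B\cap H^n,\ n\ge8),\\
\sup_{[0,T]}\|S\psi-S\psi'\|_{H^1}&\le C\|\psi-\psi'\|_{H^1}&&(\psi,\psi'\in\B).
\end{aligned}
\end{equation}

\emph{Step 2: continuity in $H^s$.} Choose $\la_0$ with $\|\Pi_{\la_0}\vp-\vp\|_{H^8}<\de/2$, and an integer $n\ge s+1$. Let $\psi\in H^s$ satisfy $\|\psi-\vp\|_{H^8}<\de/2$. Then $\Pi_\la\psi\in\B$ for all $\la\ge\la_0$. Write $S\psi=(S\psi-S\Pi_\la\psi)+S\Pi_\la\psi$. By \eqref{two}, at every time,
\begin{align*}
\|(\Pi_{2\la}-\Pi_\la)S\psi\|_{H^s}^2
&\le C\la^{2(s-1)}\|\psi-\Pi_\la\psi\|_{H^1}^2+C\la^{2(s-n)}\|\Pi_\la\psi\|_{H^n}^2\\
&\le C\sum_k\min\Big\{\frac\la{\LR k},\frac{\LR k}\la\Big\}^2\LR k^{2s}|\ha\psi(k)|^2.
\end{align*}
Summing over $\la\ge\mu$, where $\mu\ge\la_0$, we obtain
\begin{equation}\label{tail}
\sup_{[0,T]}\|(1-\Pi_\mu)S\psi\|_{H^s}\le C\rho_\mu(\psi),\qquad
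\rho_\mu(\psi):=\Big\|\min\Big\{1,\frac{\LR k}\mu\Big\}\LR k^s\ha\psi\Big\|_{\ell^2},
\end{equation}
with $C$ independent of $\psi$ and $\mu$. By dominated convergence, $\rho_\mu(\psi)\to0$ as $\mu\to\infty$. So $S\psi$ is the uniform limit in $H^s$ of the continuous functions $\Pi_\mu S\psi$, and $S\psi\in C([0,T];H^s)$. The required solution is $u=S\vp$.

\emph{Step 3: smoothing.} Suppose that $P_N(\vp)\ge p>0$ and take $\psi=\vp$ in Step 1, so that $P_N(u_\la)\ge p/2$. We claim that, for each $n\ge8$ and $\tau\in(0,T)$, the $u_\la$ are bounded in $L^\infty([\tau,T];H^n)$ uniformly in $\la$. This is known for $n=8$. If it holds for $n$, then \eqref{tame} on $[\tau/2,T]$ bounds $\int_{\tau/2}^\tau\|u_\la\|_{H^{n+1}}^2\,dt$. Hence there are times $t_\la\in[\tau/2,\tau]$ at which $\|u_\la(t_\la)\|_{H^{n+1}}$ is uniformly bounded. Applying \eqref{tame} with $n+1$ on $[t_\la,T]$ proves the claim for $n+1$. The limit $u$ inherits all these bounds, and the equation then gives $u\in C^\infty((0,T]\times\T)$.
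\end{proof}

\begin{proof}[Proof of continuous dependence]
For large $\nu$, Step 2 applies to $\psi=\vp^\nu$, and $u^\nu=S\vp^\nu$. Note that $\rho_\mu(\vp^\nu)\le\rho_\mu(\vp)+\|\vp^\nu-\vp\|_{H^s}$. Using \eqref{two} for the frequencies $\LR k\le\mu$ and \eqref{tail} for the others, we find
\[
\sup_{[0,T]}\|u^\nu-u\|_{H^s}\le C\mu^{s-1}\|\vp^\nu-\vp\|_{H^1}+C\|\vp^\nu-\vp\|_{H^s}+C\rho_\mu(\vp).
\]
Let $\nu\to\infty$ and then $\mu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $u$ be a solution with $\|u(t)\|_{H^8}\le R$ on $[0,T]$, and let $p=-P_N(\vp)/2>0$. Choose $0<\tau\le T$ so small that $P_N(u(\tau))\le-p$ and that $\tau$ is at most the backward existence time $T(R,p)$ of Theorem \ref{thm2}. That theorem gives a solution $v$ on $[0,\tau]$ with $v(\tau)=u(\tau)$, $P_N(v(t))<0$ and $v(0)\in C^\infty(\T)$. By its uniqueness statement $u=v$, so $\vp$ is smooth.
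\end{proof}

The three theorems are now proved. For the corollary, the regularity assumed of $u$ must not grow with $d$. We therefore use a variant of Lemma \ref{linear} in which $h$ is never differentiated in time.

\begin{proof}[Proof of Corollary \ref{higher}]
Put $\al=6/d$. We first show that Lemma \ref{linear} holds for the new $L$ if \eqref{hlip} is replaced by
\begin{equation}\label{holder}
\|h(t)-h(t')\|_{H^1}\le K|t-t'|^\al.
\end{equation}
Write $Le^{ikx}=i\sigma(k)e^{ikx}$. For $k,l\in\Z$ with $m:=k+l\ne0$, let $\Omega=\sigma(k)+\sigma(l)$ and $\Lambda=1+|k|+|l|$. Define
\[
b_{kl}(t):=\int_0^te^{i\Omega(t-t')}\,\ha h(t',-m)\,dt',\qquad
\Gamma(y,z):=\sum_{k+l\ne0}k^2l^2b_{kl}\,\ha y(k)\ha z(l).
\]
Since $\sigma$ is odd, $\Omega/m$ is a polynomial in $k,l$. Its leading part $\pm\ga_0(k^d+l^d)/(k+l)$ has no zero in $\R^2\setminus\{0\}$. Hence $1+|\Omega|\ge c|m|\Lambda^{d-1}$.

The function $\ha h(\cdot,-m)$ has $C^\al$ norm at most $C/|m|$. If $|\Omega|>1$, cut $[0,t]$ into full periods of the exponential and one shorter interval, and on each full period subtract a value of $\ha h(\cdot,-m)$ taken there. This gives the first of the inequalities
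\[
|b_{kl}|\le C|m|^{-1}(1+|\Omega|)^{-\al}\le C|m|^{-1-\al}\Lambda^{-5},
\]
which is trivial if $|\Omega|\le1$. The second holds because $\al(d-1)\ge5$. By Young's inequality, the real symmetric form $\Gamma$ satisfies
\begin{equation}\label{Gamma}
|\Gamma(z,z)|\le C\|z\|_{L^2}^2,\qquad|\Gamma(y,z)|\le C\|y\|_{H^{-2}}\|z\|_{H^1}.
\end{equation}
So $E:=\|z_x\|_{L^2}^2+\kappa\|z\|_{L^2}^2+\Gamma(z,z)$ satisfies \eqref{equiv} for a suitable $\kappa=\kappa(K)$.

Let $F=Az+f-\e\p_x^4z\in L^\infty_tH^1$. We have $\p_t\ha z(k)=-i\sigma(k)\ha z(k)+\ha F(k)$ and $b_{kl}'=i\Omega b_{kl}+\ha h(-m)$. When $E$ is differentiated mode by mode, all terms containing $\sigma$ cancel. The remaining series converge absolutely, with sums bounded in $t$, which justifies the differentiation. In this way we obtain \eqref{first} again, together with
\[
\frac d{dt}\|z\|_{L^2}^2=2\int zF,\qquad
\frac d{dt}\Gamma(z,z)=\int(h-\bar h)z_{xx}^2+2\Gamma(F,z).
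\]
Lemma \ref{parts} gives $\int zF\le C(\|z\|_{H^1}^2+\|f\|_{H^1}^2)$. Since $\|Az\|_{H^{-2}}\le C\|z\|_{H^1}$, \eqref{Gamma} gives
\[
|\Gamma(F,z)|\le C\big(\|z\|_{H^1}+\|f\|_{H^1}+\e\|z_{xxx}\|_{L^2}\big)\|z\|_{H^1}.
\]
The term with $\e$ is absorbed by the last term of \eqref{first}. This proves \eqref{dE}, and hence \eqref{linest}.

A solution of \eqref{reg} that is bounded in $H^{11}$ is Lipschitz in $H^{11-d}$, which replaces \eqref{time}. By interpolation it is $\al$-H\"older in $H^{11-\al d}=H^5$. Thus $P_N(u(t))$ is continuous, and \eqref{lip} with $r=2$ gives \eqref{holder} for both functions $h$ in the proof of Proposition \ref{main}. That proposition therefore holds with $H^{11}$ in place of $H^7$. Proposition \ref{visc} uses only that $L$ is a skew-adjoint Fourier multiplier. The earlier arguments of this section now apply with $H^2,H^7,H^8$ replaced by $H^{11-d},H^{11},H^{12}$. The exponents $1/6$ and $5/6$ in Proposition \ref{apriori} become $1/(d+1)$ and $d/(d+1)$.
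\end{proof}

\begin{thebibliography}{99}
\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map of quasilinear equations}, arXiv:2410.06909.
\bibitem{AW} D. M. Ambrose and J. D. Wright, \emph{Dispersion vs. anti-diffusion: well-posedness in variable coefficient and quasilinear equations of KdV-type}, arXiv:1205.2710.
\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.
\bibitem{KKO} Takamori Kato, T. Kondo and M. Okamoto, \emph{Well- and ill-posedness of the Cauchy problem for derivative fractional nonlinear Schr\"odinger equations on the torus}, arXiv:2508.11866.
\bibitem{Kato} Tosio Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.
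\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. \textbf{122} (1994), 157--166.
\bibitem{KO} T. Kondo and M. Okamoto, \emph{Well- and ill-posedness of the Cauchy problem for semi-linear Schr\"odinger equations on the torus}, arXiv:2501.04205.
\bibitem{Kwak} C. Kwak, \emph{Local well-posedness for the fifth-order KdV equations on $\T$}, arXiv:1510.01017.
\bibitem{Kwon} S. Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map}, J. Differential Equations \textbf{245} (2008), 2627--2659.
\bibitem{Ono} E. Onodera, \emph{Local well-posedness for a fourth-order nonlinear dispersive system on the 1D torus}, arXiv:2411.00452.
\bibitem{Roy} T. Roy, \emph{Local well-posedness and parabolic smoothing of solutions of fully nonlinear third-order equations on the torus}, arXiv:2102.02689.
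\bibitem{Tsu} K. Tsugawa, \emph{Parabolic smoothing effect and local well-posedness of fifth order semilinear dispersive equations on the torus}, arXiv:1707.09550.
\bibitem{Tsu2} K. Tsugawa, \emph{Local well-posedness of semilinear higher order dispersive equations on the torus}, RIMS K\^oky\^uroku \textbf{2093} (2018), 57--64.
\end{thebibliography}

\end{document}
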